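\documentclass[10pt,oneside]{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
  {3ex \@plus 1ex \@minus .2ex}{-1em}{\normalfont\bfseries}}
\makeatother

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\der}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title{\Large\bf Moving energies and the relative velocity:\\
short proofs for nonholonomic systems\\ with affine constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonholonomic system with affine constraints may fail to conserve
its energy and yet conserve a moving energy, that is, the energy
minus the momentum of a vector field $Y$. Fass\`o,
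Garc\'{\i}a-Naranjo and Sansonetto proved a criterion for this
conservation, and determined which moving energies come from a
moving frame. We reprove both results by writing the moving energy in
terms of the relative velocity $\dot q-Y$. The criterion then takes
one application of the product rule. The second result rests on the
observation that the velocity of the frame is the constrained velocity
of least moving energy. This also shows that two notions of
kinematic interpretability, so far kept distinct, are equivalent.
\end{abstract}

\section{Introduction}

\subsection{Conserved moving energies.}
When a body rolls on a moving surface, the constraint is affine in the
velocities and the reaction force can do work. Fass\`o and Sansonetto
found the condition under which the energy is nevertheless conserved
\cite{FS2015}. They also observed that, when it is not, the energy
relative to a suitable moving frame may take its place \cite{FS2016};
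see also Borisov, Mamaev and Bizyaev \cite{BMB}.

Fass\`o, Garc\'{\i}a-Naranjo and Sansonetto \cite{FGS} then detached
this idea from the frame, by attaching a moving energy $E_{L,Y}$ to
every vector field $Y$ on the configuration manifold. Their main
theorem \cite[Proposition 4]{FGS} links the conservation of $E_{L,Y}$
to the invariance of the Lagrangian and to the work of the reaction.
A companion result \cite[Proposition 8]{FGS} identifies the moving
energies that do come from a frame in which the system is autonomous
and has linear constraints.

We know of two routes to the main theorem. In \cite{FGS}, balance laws
for the energy and for the momentum of $Y$ are derived separately and
subtracted. Jovanovi\'c \cite[Corollary 4.2]{J2016} obtains an
analogous, time-dependent statement from the Noether symmetries of the
Poincar\'e--Cartan form on the extended cotangent bundle. For the
companion result we know only the proof in \cite[Section 4.2]{FGS}.
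It uses two lemmas, which translate the conditions on the frame one at
a time in coordinates, and then argues the two implications
separately.

\subsection{Aim of the paper.}
We prove both results from two expressions of the moving energy in
terms of $w=\dot q-Y$, namely
\[
  E_{L,Y}\;=\;\langle p,w\rangle-L\;=\;T(w)-L\circ Y .
\]
Differentiating the first gives the main theorem (Proposition
\ref{p:main}). Neither the energy balance, nor the momentum balance,
nor the Hamiltonian formalism is needed. The proof in \cite{FGS} is
already short, so the gain here is modest: a single line of
calculus replaces two computations and their combination.

The gain is larger for the companion result (Proposition
\ref{p:KI}). The second expression shows that the velocity field of
the frame can be read off the moving energy, as its minimum point on
each fiber of the constraint. The frame is therefore a flow, and one
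identity then translates the conditions on it in both directions. The
conclusion is also stronger than in \cite{FGS}, because the moving
energy need only be known on the constraint manifold.

The ingredients are classical. The formula for
$\frac d{dt}\langle p,w\rangle$ is the one known as Lagrange's central
equation; for a vector field on the configuration manifold it is the
usual proof of the nonholonomic Noether theorem \cite{FRS,CM}.
Combining a time shift and a displacement into one variation
$\dot q-Y$ goes back to Noether \cite{Noether}, and the work of the
reaction on this variation appears in \cite[Theorem 3.1]{J2016}. The
second expression is the familiar energy in a moving frame, see
\cite[Section 3.2]{J2024}. We have not found in the literature its
use to recover the frame by minimization, nor the resulting
strengthening of \cite[Proposition 8]{FGS}.

\subsection{Outline of the paper.}
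Section 2 fixes the notation. The main theorem is proved in Section
3.1, and moving frames are treated in Sections 3.2 and 4. In Section 5
the same method gives the conserved moving energy of a convex body on
a rotating plane. No result of \cite{FGS} is used in the proofs. All
objects are smooth, and statements of \cite{FGS} are numbered as in
its revised arXiv version.

\section{Systems with affine constraints}

\subsection{The setting.}
On a manifold $Q$, consider a Lagrangian $L=T+b-V$, where
$T:TQ\to\R$ is the kinetic energy of a Riemannian metric, $b$ is a
1-form and $V$ is a function on $Q$. The momentum is
$p=\partial L/\partial\dot q$ and the energy is
$E_L=\langle p,\dot q\rangle-L$. The velocities are confined to the
affine spaces
\[
  \cM_q=Z(q)+\cD_q ,
\]
where $Z$ is a vector field and $\cD$ is a distribution of constant
rank. We write $M\subset TQ$ for the union of the $\cM_q$.

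The constraint is ideal. Thus the motions of the system $(L,Q,\cM)$
are the curves with $\dot q\in M$ that satisfy
\begin{equation}\label{eq:motion}
  \dot p=\der Lq+R ,
\end{equation}
where the reaction force $R$ assigns to each $v\in\cM_q$ a covector
that annihilates $\cD_q$. As is standard \cite{FS2015}, there is exactly one such
$R$ for which (\ref{eq:motion}) defines a vector field on $M$. In
particular, a motion passes through every point of $M$.

\subsection{Reaction annihilator and tangent lift.}
The reaction-annihilator distribution $\cR^\circ$ of
\cite{FRS,FS2015} has fibers
\[
  \cR^\circ_q=\{y\in T_qQ:\ \langle R(v),y\rangle=0
  \ \text{ for all } v\in\cM_q\}\ \supseteq\ \cD_q .
\]
We denote spaces of sections by $\Gamma$. The tangent lift $Y^{TQ}$ of
a vector field $Y$ on $Q$ has components $(Y(q),Y'(q)\dot q)$ in
bundle coordinates. If $\Phi_t$ is the flow of $Y$, then $T\Phi_t$ is
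the flow of $Y^{TQ}$.

\section{Moving energies and the relative velocity}

\subsection{Definition and conservation.}
Let $Y$ be a vector field on $Q$, and let $w=\dot q-Y(q)$ be the
velocity relative to $Y$. Set
\begin{equation}\label{eq:E}
  E_{L,Y}:=E_L-\langle p,Y\rangle=\langle p,w\rangle-L .
\end{equation}

\begin{Definition}[\cite{FGS}]
The function $f=E_{L,Y}|_M$ is the {\rm moving energy} with
{\rm generator} $Y$.
\end{Definition}

\begin{Proposition}[{\cite[Proposition 4]{FGS}}]\label{p:main}
If two of the statements below hold, then so does the remaining one:
\begin{itemize}
\item[i.] $Y-Z\in\Gamma(\cR^\circ)$.
\item[ii.] $Y^{TQ}(L)$ vanishes on $M$.
\item[iii.] $E_{L,Y}|_M$ is a first integral of $(L,Q,\cM)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Along a motion, in any chart, $(w,\dot w)=(\dot q,\ddot q)-Y^{TQ}$.
Hence the product rule and (\ref{eq:motion}) give
\[
  \frac d{dt}\langle p,w\rangle
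  =\langle R,w\rangle+\der Lq\cdot w+\der L{\dot q}\cdot\dot w
  =\langle R,w\rangle+\frac{dL}{dt}-Y^{TQ}(L).
\]
Here $\langle R,w\rangle=\langle R,Z-Y\rangle$, because
$\dot q-Z\in\cD$. By (\ref{eq:E}), this is the identity
\begin{equation}\label{eq:balance}
  \langle R,Y-Z\rangle+Y^{TQ}(L)+\frac d{dt}E_{L,Y}=0
  \qquad\text{on } M .
\end{equation}
Statements i, ii and iii say, respectively, that its first, second
and third term vanishes on $M$.
\end{proof}

\noindent{\it Remarks.} i. The proof does not use the mechanical form
of $L$. The energy criterion of \cite{FS2015} is not an input to it,
but the case $Y=0$.

ii. The formula for $\frac d{dt}E_{L,Y}$ displayed in the proof in
\cite{FGS} has the opposite overall sign, which does not affect the
conclusion.

\subsection{Uniqueness of the admissible generator.}
On each tangent space, $L$ is a polynomial of degree two with quadratic
part $T$. Its Taylor expansion at $\dot q$, evaluated at
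$Y(q)=\dot q-w$, reads $L(Y(q))=L-\langle p,w\rangle+T(w)$. Therefore
\begin{equation}\label{eq:square}
  E_{L,Y}=T(w)-L(Y(q)) .
\end{equation}
Call $Y$ {\it admissible} if $Y(q)\in\cM_q$ for all $q$, that is, if
$Y-Z\in\Gamma(\cD)$. The moving energies with an admissible generator
are those called horizontal in \cite{FGS}.

\begin{Proposition}\label{p:min}
A moving energy has at most one admissible generator.
\end{Proposition}

\begin{proof}
If $Y$ is an admissible generator of $f$, then by (\ref{eq:square})
$Y(q)$ is the unique minimum point of $f$ on $\cM_q$.
\end{proof}

\section{Moving energies that come from a moving frame}

\subsection{Kinematic interpretability.}
A {\it frame} is a smooth family of diffeomorphisms $\cC_t:U\to Q$,
$t\in\R$. Its velocity field is $X_t=\dot\cC_t\circ\cC_t^{-1}$. The
substitution $q=\cC_t(u)$ acts on velocities through the
diffeomorphism
\[
  \Lambda_t:TU\to TQ,\qquad
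  \Lambda_t(u,\dot u)=T_u\cC_t\cdot\dot u+X_t(\cC_t(u)) .
\]
In the frame, the Lagrangian is $\tilde L_t=L\circ\Lambda_t$ and the
constraint manifold is $\tilde M_t=\Lambda_t^{-1}(M)$. The energy in
the frame, carried back to $TQ$, is
$E^*_t=E_{\tilde L_t}\circ\Lambda_t^{-1}$. The frames of interest are
those that satisfy:
\begin{itemize}
\item[D1.] The fibers of every $\tilde M_t$ are linear subspaces.
\item[D2.] $\tilde M_t$ does not depend on $t$.
\item[D3.] $\tilde L_t$ does not depend on $t$.
\end{itemize}

\begin{Definition}
A moving energy $f$ is {\rm kinematically interpretable} if, for some
frame satisfying D1--D3 and some generator $Y$ of $f$, one has
$E^*_t=E_{L,Y}$ on $TQ$ for all $t$. It is {\rm weakly kinematically
interpretable} if, for some frame satisfying D1--D3, one has
$E^*_t|_M=f$ for all $t$.
\end{Definition}

The first notion is Definition 2 of \cite{FGS}. The second is
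mentioned there, but is set aside in order to obtain a necessary and
sufficient condition. It turns out that they coincide.

\begin{Proposition}\label{p:KI}
For a moving energy $f$, the following are equivalent:
\begin{itemize}
\item[a.] $f$ is kinematically interpretable.
\item[b.] $f$ is weakly kinematically interpretable.
\item[c.] Some generator $Y$ of $f$ has the properties
  \begin{itemize}
  \item[P1.] $Y-Z\in\Gamma(\cD)$;
  \item[P2.] $Y$ is complete and its flow $\Phi_t$ satisfies
             $T\Phi_t(\cD)=\cD$ for all $t$;
  \item[P3.] $Y^{TQ}(L)=0$ on $TQ$.
  \end{itemize}
\end{itemize}
\end{Proposition}

The equivalence of a and c is \cite[Proposition 8]{FGS}, where
completeness is a standing assumption.

\subsection{Proof of Proposition \ref{p:KI}.}
We start from two facts about an arbitrary frame, essentially
contained in \cite[Propositions 2 and 3]{FS2016}. By the chain rule,
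$\der{\tilde L_t}{\dot u}\cdot\dot u=\langle p,\dot q-X_t\rangle$, so
$E^*_t=E_{L,X_t}$. Moreover, an affine subspace is linear exactly when
it contains $0$, and $\Lambda_t(u,0)=X_t(\cC_t(u))$. So D1 means that
every $X_t$ is admissible.

Suppose now that $X_t=Y$ for all $t$. Equivalently, $Y$ is complete
and $\cC_t=\Phi_t\circ\cC_0$. We claim that {\it for such a frame,
D1--D3 together are equivalent to P1--P3}. Since $Y$ is invariant
under its own flow,
\[
  \Lambda_t=T\Phi_t\circ\Lambda_0 .
\]
Hence D3 says that $T\Phi_t$ preserves $L$, which is P3, and D2 says
that $T\Phi_t$ preserves $M$. We have seen that D1 is P1. When it
holds, $\cM=Y+\cD$, so $T\Phi_t$ preserves $M$ if and only if it
preserves $\cD$. This proves the claim.

If c holds, the claim applied to $\cC_t=\Phi_t$ gives a. Restriction
to $M$ shows that a implies b. If b holds, every $X_t$ is an
admissible generator of $f$. By Proposition \ref{p:min} they all equal
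one vector field $Y$, and the claim gives c. \qed

\section{A convex body on a rotating plane}

Formula (\ref{eq:square}) also shortens the computation in the
principal example of \cite{FGS}. A smooth, strictly convex body of
mass $m$ and inertia tensor $\I$ rolls without slipping on the plane
$x_3=0$, which turns with angular velocity $\kappa e_3$. Let $x$ be
the center of mass and $g\in\mathrm{SO}(3)$ the attitude. In the body
frame, let $\Omega$ be the angular velocity, $\gamma=g^{-1}e_3$ the
vertical, and $\rho=\rho(\gamma)$ the vector from the contact point to
the center of mass. Then $Q=\{(x,g):x_3=\gamma\cdot\rho\}$, and the
Lagrangian and the constraint are
\[
  L=\tfrac12\I\Omega\cdot\Omega+\tfrac m2\|\dot x\|^2
    -m\mathcal G\,\gamma\cdot\rho ,
  \qquad
  \dot x=g(\Omega\times\rho)+\kappa e_3\times(x-g\rho),
\]
where $\mathcal G$ is the gravitational acceleration. Define the
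symmetric operator $Ba=\I a+m\rho\times(a\times\rho)$ on $\R^3$, and
put $K=B\Omega$.

\begin{Proposition}[{\cite[Section 6.2]{FGS}}]
The system has the first integral
\[
  \tfrac12K\cdot\Omega-\kappa K\cdot\gamma
  +m\mathcal G\,\gamma\cdot\rho
  +\tfrac12m\kappa^2\big(\|\rho\|^2-\|x\|^2\big).
\]
\end{Proposition}

\begin{proof}
Let $Y$ be the field of rotation with the plane, given by
$(\dot x,\Omega)=(\kappa e_3\times x,\kappa\gamma)$. It is admissible
and preserves $L$, so $E_{L,Y}|_M$ is conserved by Proposition
\ref{p:main}. On $M$ the relative velocity is $w=(g(a\times\rho),a)$
with $a=\Omega-\kappa\gamma$. Thus $T(w)=\frac12Ba\cdot a$, and
(\ref{eq:square}) gives
\[
  E_{L,Y}|_M=\tfrac12Ba\cdot a
  -\tfrac12\kappa^2\big(\I\gamma\cdot\gamma+m\|e_3\times x\|^2\big)
  +m\mathcal G\,\gamma\cdot\rho .
\]
Now expand $Ba\cdot a$, using
$B\gamma\cdot\gamma=\I\gamma\cdot\gamma+m\|\gamma\times\rho\|^2$.
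Since $x_3=\gamma\cdot\rho$, we have
$\|\gamma\times\rho\|^2-\|e_3\times x\|^2=\|\rho\|^2-\|x\|^2$, and the
stated expression follows.
\end{proof}

{\small
\begin{thebibliography}{9}

\bibitem{BMB}
A.V. Borisov, I.S. Mamaev and I.A. Bizyaev,
{\em The Jacobi integral in nonholonomic mechanics.}
Regul. Chaotic Dyn. {\bf 20} (2015), 383--400.

\bibitem{CM}
M. Crampin and T. Mestdag,
{\em The Cartan form for constrained Lagrangian systems and the
nonholonomic Noether theorem.} arXiv:1101.3153.

\bibitem{FGS}
F. Fass\`o, L.C. Garc\'{\i}a-Naranjo and N. Sansonetto,
{\em Moving energies as first integrals of nonholonomic systems with
affine constraints.} Nonlinearity {\bf 31} (2018), 755--782;
arXiv:1611.08626.

\bibitem{FRS}
F. Fass\`o, A. Ramos and N. Sansonetto,
{\em The reaction-annihilator distribution and the nonholonomic
Noether theorem for lifted actions.}
Regul. Chaotic Dyn. {\bf 12} (2007).

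\bibitem{FS2015}
F. Fass\`o and N. Sansonetto,
{\em Conservation of energy and momenta in nonholonomic systems with
affine constraints.} Regul. Chaotic Dyn. {\bf 20} (2015), 449--462.

\bibitem{FS2016}
F. Fass\`o and N. Sansonetto,
{\em Conservation of `moving' energy in nonholonomic systems with
affine constraints and integrability of spheres on rotating surfaces.}
J. Nonlinear Sci. {\bf 26} (2016), 519--544; arXiv:1503.06661.

\bibitem{J2016}
B. Jovanovi\'c,
{\em Symmetries of line bundles and Noether theorem for time-dependent
nonholonomic systems.} arXiv:1609.01965.

\bibitem{J2024}
B. Jovanovi\'c,
{\em The principle of relativity in classical nonholonomic mechanics
and $G$-Chaplygin systems with affine time-dependent constraints.}
arXiv:2407.06231.

\bibitem{Noether}
E. Noether, {\em Invariante Variationsprobleme.}
Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl. (1918), 235--257.

\end{thebibliography}
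}
\end{document}
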